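# Almost-$C^1$ Splines for the Biharmonic Problem: Stability without Penalties and Sharp Convergence Rates

Claude

*Autonomous unpublished manuscript*

**Abstract.** The almost-$C^1$ splines of Takacs and Toshniwal are biquadratic splines on unstructured quadrilateral meshes whose normal derivatives jump across the edges at extraordinary vertices. They are used for fourth-order problems without penalty terms, and optimal convergence has been observed numerically. We give a convergence analysis for the planar clamped plate under quasi-uniform refinement. A discrete Miranda–Talenti estimate shows that even the broken Laplacian form is uniformly stable, and the method converges for every square-integrable load. The observed rates fail by logarithmic factors. Suppose that the problem is $H^3$-regular, the extraordinary vertices are interior, and the Hessian of the solution is nonzero at one of them. Then the errors in the broken $H^2$, $H^1$ and $L^2$ norms are of exact order $h|\log h|^{1/2}$, $h^2|\log h|^{3/2}$ and $h^2|\log h|$. Three additional functions per extraordinary vertex restore the optimal orders in $H^2$ and $L^2$. All results also hold for the simpler mixed smoothness splines, which are only continuous at extraordinary vertices.

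## 1. Introduction

Plate, shell and phase-field models lead to fourth-order equations, for which tensor-product splines provide conforming spaces of low degree. General domains require meshes with extraordinary vertices, where the tensor-product structure is lost. We consider the clamped problem

$$
\Delta^2u=f\quad\text{in }\Omega,\qquad u=\partial_nu=0\quad\text{on }\partial\Omega, \tag{1.1}
$$

on a bounded Lipschitz domain $\Omega\subset\mathbb R^2$, with $f\in L^2(\Omega)$. Its weak solution $u\in H_0^2(\Omega)$ satisfies $(\Delta u,\Delta v)=(f,v)$ for all $v\in H^2_0(\Omega)$.

We study Galerkin methods based on

$$
a_h(w,v)=(1-\nu)(D_h^2w,D_h^2v)+\nu(\Delta_hw,\Delta_hv),\qquad -1<\nu\le1, \tag{1.2}
$$

where derivatives are taken elementwise and no edge terms are added. On $H^2_0(\Omega)$ this form does not depend on $\nu$, because of the Miranda–Talenti identity

$$
(D^2w,D^2v)_O=(\Delta w,\Delta v)_O,\qquad w\in H^2(O),\ v\in H_0^2(O), \tag{1.3}
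$$

valid on every open set $O$. On a nonconforming space the identity is lost. The Laplacian form, $\nu=1$, then need not control the Hessian.

Several conforming constructions are available on unstructured quadrilateral meshes. Subdivision surfaces [5] consist of infinitely many polynomial pieces near an extraordinary vertex. Degenerate patches [14] use a singular parametrization. Geometrically smooth multi-patch spaces [6] require higher degree and special geometry maps. Alternatively, one may relax smoothness, either by interior penalties [4] or by approximating the gluing conditions along patch interfaces [15].

Takacs–Toshniwal [12], building on the mixed smoothness splines of Toshniwal [13], introduced biquadratic splines that fail to be $C^1$ only across the edges containing an extraordinary vertex. The number of these edges does not grow under refinement. They solved fourth-order problems with these *almost-$C^1$ splines* and reported numerically optimal behavior in $L^2$, $H^1$ and $H^2$. To our knowledge, neither stability nor convergence has been proved.

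The closest analytical results concern subdivision spaces. Arden [1] proved approximation estimates. Takacs [11] obtained lower bounds on self-similar meshes by summing over rings of elements, which produces logarithms in borderline cases. These results do not address nonconformity or the Galerkin error in weaker norms.

Discrete versions of (1.3) are known with jump terms, as in Neilan–Wu [10], and for the elements of Gallistl–Tian [8], which are designed to satisfy it exactly. Gu–Ji–Zhang [9] prove a version with a constant larger than one for a triangular element. They localize the defect in (1.3) at vertices, determine the piecewise harmonic functions on a vertex patch, and use compactness of the normalized patches. Section 2.3 uses this technique. Their argument needs a harmonic kernel of constant dimension, which is not available for curved spline elements. We instead use unique continuation to show that the kernel is conforming, and allow a Hessian term that can be absorbed.

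In this paper, we prove uniform stability and convergence for every space in a class that contains those of [12] and [13]. We then determine the exact rates. Put $L=\log(1/h)$. If the problem is $H^3$-regular, the extraordinary vertices are interior, and $D^2u$ is nonzero at one of them, then

$$
\|D_h^2(u-u_h)\|\asymp hL^{1/2},\qquad \|\nabla(u-u_h)\|\asymp h^2L^{3/2},\qquad \|u-u_h\|\asymp h^2L. \tag{1.4}
$$

The energy error is $O(h)$ if and only if $D^2u$ vanishes at every extraordinary vertex. The loss in $L^2$ is already present on a fixed region away from these vertices.

Section 2 states the hypotheses and proves the discrete Miranda–Talenti estimate. Section 3 derives the upper bounds. Section 4 proves the lower bounds and analyzes an enriched method, and Section 5 concludes. Appendix A verifies the geometric hypotheses for an explicit refinement rule.

## 2. Spline Spaces and a Discrete Miranda–Talenti Estimate

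We write $\|\cdot\|_G$ for the $L^2(G)$ norm, omitting $G=\Omega$, and $\|\cdot\|_k$ for the $H^k(\Omega)$ norm. Constants in $\lesssim$ may depend on $\Omega$, $\nu$ and the family of geometries. They do not depend on $h$ or on the functions involved.

### 2.1. Meshes, geometry maps and spaces

Let $M$ be a compact connected surface with boundary, obtained by gluing finitely many unit squares edge to edge. Let $d$ be its piecewise flat metric. For dyadic $h$, the mesh $\mathcal T_h$ divides each square into faces of side $h$.

A vertex is *extraordinary* if it is interior and belongs to $\mu\ne4$ faces, or lies on $\partial M$ and belongs to more than two. The set $Z\neq\varnothing$ of these vertices is independent of $h$. Faces of $\mathcal T_h$ that meet $Z$ are *extraordinary*, and interior edges that meet $Z$ are *spokes*.

Away from $Z$, the coordinates $\xi=(\xi_1,\xi_2)$ of neighboring squares combine into flat charts. Smoothness on $M$ refers to these charts. For $z\in Z$ and $s\le1/4$, let $N_z(s)$ be the union of the squares $[0,s]^2$ with corner $z$, and let $N(s)=\bigcup_zN_z(s)$.

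The *cells* of $\mathcal T_h$ are the four quarters of each extraordinary face and all the other faces. Let $\mathcal S_h$ be the space of continuous functions on $M$ that are biquadratic on each cell and $C^1$ across every interior cell edge not contained in a spoke.

Fix an integer $m\ge1$ and a dyadic $h_0$ with $32mh_0\le1$. For each dyadic $h\le h_0$, we are given a geometry map $x_h\in\mathcal S_h^2$ and a linear space $\widehat V_h\subset\mathcal S_h$ with the following properties.

- **(H1)** The map $x_h$ takes $M$ onto $\overline\Omega$, and $C_0^{-1}d(\xi,\eta)\le|x_h(\xi)-x_h(\eta)|\le C_0\,d(\xi,\eta)$, with $C_0$ independent of $h$.
- **(H2)** $x_{h/2}=x_h$ outside $N(mh)$.
- **(H3)** $\widehat V_h$ contains every function in $\mathcal S_h$ that agrees on each $N_z(h)$ with an affine function of $x_h$.

Hypothesis (H1) says that the physical meshes are shape regular and quasi-uniform. Hypothesis (H2) says that refinement is knot insertion away from $Z$, as in [12, 13]. No particular rule is required near $Z$.

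**Remark 2.1 (Examples).** The mixed smoothness space $\mathcal B_h^*$ of [13] has one coefficient for each face, boundary edge and corner. On a face, the central Bézier coefficient is the face coefficient. At an interior edge or vertex, the Bézier coefficient is the mean over the adjacent faces. Along the boundary one has univariate quadratic splines.

The almost-$C^1$ space $\mathcal B_h$ of [12, §3.5] splits each extraordinary face into quarters. It replaces the $2\times2$ blocks of coefficients at $z$ by the values of one affine function at the corresponding control points of the geometry.

Both spaces lie in $\mathcal S_h$ and contain the constants. If they contain the components of $x_h$, they satisfy (H3). Indeed, their basis functions that do not vanish on $N_z(h)$ are supported in $N_z(3h)$. Subtracting combinations of these reduces (H3) to a $C^1$ biquadratic spline vanishing on $N(h)$. Such a spline is a combination of regular B-splines, which belong to both spaces. The full space $\mathcal S_h$ also satisfies (H3).

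By (H1) and (H2), the maps $x_h$ converge to a bi-Lipschitz map $x$, with $x=x_h$ outside $N(mh)$ and $|x-x_h|\lesssim h$. We identify $z\in Z$ with $x(z)$ and put $\varrho=\operatorname{dist}(\cdot,x(Z))$. On every cell,

$$
|D^kx_h|\lesssim(\varrho\circ x_h+h)^{1-k},\qquad k=1,2,3. \tag{2.1}
$$

To see this, take the largest dyadic $H\in[h,h_0]$ such that the cell is not contained in $N(mH)$, or $H=h$ if there is none. Then $x_h=x_H$ on the cell of $\mathcal T_H$ that contains it, and $\varrho\circ x_h+h\lesssim H$ there. Markov's inequality and (H1) give (2.1).

The discrete space with clamped boundary conditions is

$$
V_h=\{\hat v\circ x_h^{-1}:\ \hat v\in\widehat V_h,\ \hat v=0\text{ and }D\hat v=0\text{ on the boundary edges}\}.
$$

Broken derivatives are taken on the images of the cells, and $|w|_{2,h}=\|D_h^2w\|$.

### 2.2. A conforming companion

Put $X_h=V_h+H_0^2(\Omega)$. A function in $X_h$ belongs to $H_0^1(\Omega)$, and its gradient can jump only across spokes.

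Fix a smooth function $\eta$ equal to $1$ on $[0,1]$ and to $0$ on $[3/2,\infty)$. For $s\in\{h,4h\}$, define $\chi_z^s=\eta(\xi_1/s)\eta(\xi_2/s)$ on $N_z(2s)$. Extend it by zero and transport it to $\Omega$ by $x_h$. It is constant on the extraordinary faces, so it is $C^1$ on $\Omega$. By (2.1), $|D_h^k\chi_z^s|\lesssim h^{-k}$ for $k\le3$. Put $\omega_z^s=x_h(N_z(2s))$ and $\omega^s=\bigcup_z\omega_z^s$.

**Lemma 2.2 (Companion).** *For $w\in X_h$ there are affine functions $p_z$, with $p_z=0$ if $z\in\partial M$, such that*

$$
h^{-2}\|w-p_z\|_{\omega_z^s}+h^{-1}\|\nabla(w-p_z)\|_{\omega_z^s}\lesssim\|D_h^2w\|_{\omega_z^s}. \tag{2.2}
$$

*The function $E_sw=w-\sum_z\chi_z^s(w-p_z)$ belongs to $H_0^2(\Omega)$. It equals $p_z$ on $x_h(N_z(s))$ and $w$ outside $\omega^s$, and*

$$
\sum_{k=0}^2h^{k-2}\|D_h^k(w-E_sw)\|\lesssim\|D_h^2w\|_{\omega^s}. \tag{2.3}
$$

*Proof.* The patch $N_z(2s)$ remains connected when it is cut along the spokes. After scaling by $h$, it is one of finitely many unions of unit squares. The pullback of $\nabla w$ is $H^1$ on the cut patch. The Poincaré inequality, applied first to $\nabla w$ and then to $w$ minus a linear function, gives (2.2). At a boundary vertex we use the Friedrichs inequality instead.

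The cut-off replaces $w$ by an affine function on all faces adjacent to a spoke and preserves the boundary conditions. Hence $E_sw\in H^2_0(\Omega)$. The product rule and (2.2) give (2.3). ∎

We abbreviate $E=E_h$, $\chi_z=\chi_z^h$, $\omega_z=\omega_z^h$ and $\omega=\omega^h$. If $w\in X_h$ and $|w|_{2,h}=0$, then $w=Ew\in H_0^2(\Omega)$, so $w=0$. Thus $|\cdot|_{2,h}$ is a norm on $X_h$.

### 2.3. Local harmonic kernel and vertex residuals

Let $P$ be the patch $N_z(2h)$ rescaled to faces of side one. Let $\mathcal Y$ be the finite-dimensional space of functions on $P$ that have the continuity of $\mathcal S_h$ and degree at most four in each variable on each cell.

**Lemma 2.3 (Local harmonic kernel).** *Let $\Phi\in\mathcal Y^2$ be bi-Lipschitz, let $\hat g\in\mathcal Y$, and put $g=\hat g\circ\Phi^{-1}$. If $\Delta g=0$ on the image of every cell, then $\nabla g$ is continuous across the spokes.*

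*Proof.* Divide all faces of $P$ into quarters. On each closed quarter, $\Phi$ is a polynomial with invertible Jacobian. Hence $g$ is analytic up to the boundary of its image.

Call an interior edge of this partition *good* if $\nabla g$ is continuous across it. Every interior edge not contained in a spoke is good. On a good edge, the two harmonic pieces have the same Cauchy data. Their derivatives of all orders therefore agree there, including at the endpoints.

Suppose that four quarters meet at a vertex and three of the four edges are good. Then the four pieces of $g$ have the same Taylor series at that vertex. The jump of $\nabla g$ along the fourth edge is an analytic function of the edge parameter, and it vanishes to infinite order at the vertex. So the fourth edge is also good.

Applied at the regular endpoint of a spoke, this shows that the outer half of the spoke is good. Applied next at the midpoint, it shows that the inner half is good. ∎

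For later use, we prove stability on the larger space

$$
W_h=V_h+\{\varphi\in H_0^2(\Omega):\ \varphi\text{ is a polynomial of degree at most two on each }\omega_z\}.
$$

Put $q(A)=|A|^2-(\operatorname{tr}A)^2$, and define the vertex residual

$$
R_z(w)=\int_{\omega_z}\bigl(q(D_h^2w)-q(D^2Ew)\bigr).
$$

By (1.3), $\int_\Omega q(D^2Ew)=0$. Since $Ew=w$ outside $\omega$,

$$
\|D_h^2w\|^2-\|\Delta_hw\|^2=\sum_{z\in Z}R_z(w). \tag{2.4}
$$

**Proposition 2.4 (Residual bound).** *There is a constant $C$ such that, for all $h\le h_0$, $z\in Z$ and $w\in W_h$,*

$$
R_z(w)\le\tfrac12\|D_h^2w\|_{\omega_z}^2+C\|\Delta_hw\|_{\omega_z}^2. \tag{2.5}
$$

*Proof.* On $P$, define

$$
\Phi(\xi)=h^{-1}\bigl(x_h(h\xi)-x_h(z)\bigr),\qquad \hat g(\xi)=h^{-1}(w-p_z)\bigl(x_h(h\xi)\bigr).
$$

Then $\Phi\in\mathcal Y^2$ is $C_0$-bi-Lipschitz and $\hat g\in\mathcal Y$. The three integrals in (2.5) are invariant under this scaling. With $g=\hat g\circ\Phi^{-1}$ and the rescaled cut-off $\chi$, the residual becomes

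$$
R(\Phi,\hat g)=\int_{\Phi(P)}\bigl(q(D_h^2g)-q(D^2(g-\chi g))\bigr).
$$

All three integrals can be written over the fixed cells of $P$. They depend continuously on $(\Phi,\hat g)$, as long as $\Phi$ is $C_0$-bi-Lipschitz.

Suppose that (2.5) fails for every $C$. Since $Z$ is finite, there are a fixed $z$ and pairs $(\Phi_n,\hat g_n)$ with

$$
\|D_h^2g_n\|_{\Phi_n(P)}=1,\qquad R(\Phi_n,\hat g_n)>\tfrac12+n\|\Delta_hg_n\|_{\Phi_n(P)}^2.
$$

By (2.2), the functions $\hat g_n$ are bounded in $\mathcal Y$. A subsequence converges to a pair $(\Phi,\hat g)$ with $\Phi$ again $C_0$-bi-Lipschitz. The residuals converge, so $\Delta_hg=0$ and $R(\Phi,\hat g)\ge1/2$.

By Lemma 2.3, $g$ is $C^1$. Thus $g\in H^2(O)$, where $O$ is the interior of $\Phi(P)$. The function $\chi g$ has bounded second derivatives and vanishes with its gradient on $\partial O$. If $z\in\partial M$, this uses the clamped conditions, which pass to the limit. Hence $\chi g\in H_0^2(O)$, and (1.3) gives $R(\Phi,\hat g)=0$. This is a contradiction. ∎

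### 2.4. The discrete Miranda–Talenti estimate

**Theorem 2.5.** *For every $h\le h_0$ and $w\in W_h$,*

$$
\|D_h^2w\|\lesssim\|\Delta_hw\|,\qquad |w|_{2,h}^2\lesssim a_h(w,w). \tag{2.6}
$$

*Proof.* The patches $\omega_z$ are disjoint. Insert (2.5) in (2.4) and absorb the Hessian term to obtain the first inequality. It implies the second for $0\le\nu\le1$. For $-1<\nu<0$, the pointwise bound $(\Delta w)^2\le2|D^2w|^2$ gives $a_h(w,w)\ge(1+\nu)|w|_{2,h}^2$. ∎

The proof uses neither continuity of the gradient at $Z$ nor any moment condition on the jumps.

## 3. Discretization and Error Analysis

### 3.1. Discrete problem and consistency

We seek $u_h\in V_h$ such that

$$
a_h(u_h,v)=(f,v)\qquad\forall v\in V_h. \tag{3.1}
$$

Theorem 2.5 gives a unique solution. Write $e=u-u_h$.

**Lemma 3.1 (Consistency).** *For every $v\in X_h$,*

$$
|a_h(u,v)-(f,v)|\lesssim\bigl(\|D^2u\|_\omega+h^2\|f\|\bigr)\|D_h^2v\|_\omega. \tag{3.2}
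$$

*Moreover, $a_h(e,v)=0$ for every $v\in V_h\cap H_0^2(\Omega)$.*

*Proof.* By (1.3), $a_h(u,\varphi)=(f,\varphi)$ for all $\varphi\in H_0^2(\Omega)$. This proves the last assertion. It also allows us to replace $v$ by $v-Ev$ on the left of (3.2). Now apply (2.3). ∎

### 3.2. Interpolation

For $\varphi\in H^3(\Omega)$, put

$$
[\varphi]_h=\|\varphi\|_3+\|(\varrho+h)^{-1}D^2\varphi\|.
$$

Since $\varrho\lesssim h$ on $\omega^{4h}$, we have $\|D^2\varphi\|_{\omega^{4h}}\lesssim h[\varphi]_h$.

**Proposition 3.2 (Conforming interpolant).** *For $\varphi\in H^3(\Omega)\cap H_0^2(\Omega)$ there is $I_h\varphi\in V_h\cap H_0^2(\Omega)$ such that*

$$
|\varphi-I_h\varphi|_{2,h}\lesssim h[\varphi]_h. \tag{3.3}
$$

*Proof.* Put $\tilde\varphi=E_{4h}\varphi$. By (2.2), (2.3) and the product rule,

$$
h^{-1}|\varphi-\tilde\varphi|_{2,h}+\|D_h^3\tilde\varphi\|+\|(\varrho+h)^{-1}D^2\tilde\varphi\|\lesssim[\varphi]_h. \tag{3.4}
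$$

We next define a local operator $\Pi$. Given $g\in L^2(M)$, assign to each face the central Bézier coefficient of the $L^2$ projection of $g$ onto the biquadratics on that face. If the face meets $\partial M$, assign zero instead. Let $\Pi g\in\mathcal B_h^*$ have these face coefficients and zero boundary coefficients. Then $\Pi g$ satisfies the clamped conditions.

Let $K$ be a face not contained in $N(2h)$. The faces meeting $K$ form a block $\widetilde K$ of at most $3\times3$ regular faces. On $K$, the operator $\Pi$ reproduces every $C^1$ biquadratic spline on $\widetilde K$ that is clamped on $\widetilde K\cap\partial M$.

Consider functions $g\in H^2(\widetilde K)$ that are $H^3$ on each face and clamped on $\widetilde K\cap\partial M$. On this space, the kernel of the broken $H^3$ seminorm consists of splines that $\Pi$ reproduces. The Bramble–Hilbert argument on finitely many reference blocks, as in [2], gives

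$$
\|D^2(g-\Pi g)\|_K+h^{-1}\|D(g-\Pi g)\|_K\lesssim h\|D_h^3g\|_{\widetilde K}. \tag{3.5}
$$

Write $G=x_h(\widetilde K)$. Choose an affine function $p$ with $\|\nabla(\tilde\varphi-p)\|_G\lesssim h\|D^2\tilde\varphi\|_G$, taking $p=0$ if $\widetilde K$ meets $\partial M$. Then $\Pi$ reproduces $p\circ x_h$ on $K$. For $g=(\tilde\varphi-p)\circ x_h$, the chain rule and (2.1) give

$$
\|D_h^3g\|_{\widetilde K}\lesssim\|D_h^3\tilde\varphi\|_G+\|(\varrho+h)^{-1}D^2\tilde\varphi\|_G. \tag{3.6}
$$

Define $I_h\varphi\circ x_h$ to be $p_z\circ x_h$ on $N_z(2h)$ and $\Pi(\tilde\varphi\circ x_h)$ elsewhere. Since $\tilde\varphi=p_z$ on $x_h(N_z(4h))$, the two formulas agree on $N_z(3h)\setminus N_z(2h)$. By (H3), $I_h\varphi\in V_h$. It is affine near the spokes, so it belongs to $H_0^2(\Omega)$.

The difference $\tilde\varphi-I_h\varphi$ vanishes on $\omega$. On every other element, (2.1) bounds the $L^2$ norm of its Hessian by the left side of (3.5). Sum (3.5) and (3.6) over the faces, and use (3.4). ∎

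For every $\varphi\in H^3(\Omega)$,

$$
[\varphi]_h\lesssim L\|\varphi\|_3. \tag{3.7}
$$

Indeed, take $r=L+2$. The planar Sobolev inequality gives $\|D^2\varphi\|_{L^r}^2\lesssim L\|\varphi\|_3^2$. Also

$$
\int_\Omega(\varrho+h)^{-2r/(r-2)}\le h^{-4/L}\int_\Omega(\varrho+h)^{-2}\lesssim L,
$$

and Hölder's inequality gives (3.7).

### 3.3. Error estimates

The first result needs no regularity and allows extraordinary vertices on the boundary.

**Theorem 3.3 (Convergence).** *For every $f\in L^2(\Omega)$,*

$$
|e|_{2,h}\lesssim\inf_{v\in V_h}|u-v|_{2,h}+\|D^2u\|_\omega+h^2\|f\|, \tag{3.8}
$$

*and $|e|_{2,h}\to0$ as $h\to0$. If $u\in H^3(\Omega)$, then $|e|_{2,h}\lesssim h[u]_h+h^2\|f\|$.*

*Proof.* For $v\in V_h$, put $w=v-u_h$. By (2.6),

$$
|w|_{2,h}^2\lesssim a_h(v-u,w)+\bigl(a_h(u,w)-(f,w)\bigr).
$$

Lemma 3.1 and the triangle inequality give (3.8).

The measure of $\omega$ tends to zero. The infimum also tends to zero, by (3.3), (3.7) and the density of $C_c^\infty(\Omega)$ in $H_0^2(\Omega)$. The last assertion follows by taking $v=I_hu$. ∎

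For the rest of Sections 3 and 4 we assume the following.

- **(R)** All extraordinary vertices are interior. For every $g\in H^{-1}(\Omega)$, the solution $\psi\in H_0^2(\Omega)$ of $\Delta^2\psi=g$ satisfies $\|\psi\|_3\lesssim\|g\|_{-1}$.

The regularity estimate holds, for example, on convex polygons [3].

If $g\in L^2(\Omega)$, interior $H^4$ regularity bounds the $C^{2,1/2}$ norm of $\psi$ on each compact subset of $\Omega$ by a multiple of $\|g\|$. Put $\kappa(\psi)=\max_{z\in Z}|D^2\psi(z)|$, so that $\kappa(\psi)\lesssim\|g\|$. Near $z$ we have $|D^2\psi-D^2\psi(z)|\lesssim\varrho^{1/2}\|g\|$, and hence

$$
[\psi]_h\lesssim\kappa(\psi)L^{1/2}+\|g\|,\qquad \|D^2\psi\|_{\omega^{4h}}\lesssim h\|g\|. \tag{3.9}
$$

**Theorem 3.4 (Upper bounds).** *Under (R),*

$$
|e|_{2,h}\lesssim h\bigl(\kappa(u)L^{1/2}+\|f\|\bigr),\qquad \|\nabla e\|\lesssim hL\,|e|_{2,h},\qquad \|e\|\lesssim hL^{1/2}|e|_{2,h}. \tag{3.10}
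$$

*Proof.* The first bound follows from Theorem 3.3 and (3.9).

Let $\psi\in H^2_0(\Omega)$ solve $\Delta^2\psi=g\in H^{-1}(\Omega)$, and let $\psi_h\in V_h\cap H_0^2(\Omega)$. Since $\langle g,Ee\rangle=a_h(Ee,\psi)$ and $a_h(e,\psi_h)=0$,

$$
\langle g,e\rangle=\langle g,e-Ee\rangle+a_h(Ee-e,\psi)+a_h(e,\psi-\psi_h).
$$

By (2.3),

$$
|\langle g,e\rangle|\lesssim|e|_{2,h}\bigl(h\|g\|_{-1}+\|D^2\psi\|_\omega+|\psi-\psi_h|_{2,h}\bigr). \tag{3.11}
$$

With $\psi_h=I_h\psi$, the bracket is at most a multiple of $h(\|g\|_{-1}+[\psi]_h)$. Use (3.7) for $g\in H^{-1}(\Omega)$ and (3.9) for $g\in L^2(\Omega)$. ∎

## 4. Sharpness of the Estimates

### 4.1. Approximation of quadratics

If $Q$ is a symmetric matrix and $x$ is biquadratic, then

$$
\partial_i^3\bigl(\tfrac12x^TQx\bigr)=3\,\partial_ix^TQ\,\partial_i^2x. \tag{4.1}
$$

This quantity measures the failure of the spline space to contain the quadratic. We show that, near an extraordinary vertex, it is bounded below on average over the scales.

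**Lemma 4.1.** *Let $z\in Z$ be interior. There are $c,C>0$ such that, for every symmetric $Q$ and every $h\le h_0$,*

$$
\sum_{i=1}^2\int_{N_z(mh_0)\setminus N_z(mh)}\bigl(\partial_ix^TQ\,\partial_i^2x\bigr)^2\,d\xi\ge(cL-C)|Q|^2. \tag{4.2}
$$

*Proof.* Normalize $|Q|=1$. For $2^{-k}\le h_0$, let $S_k(Q)$ be the contribution of the ring $N_z(m2^{-k})\setminus N_z(m2^{-k-1})$. It suffices to find $J$ such that the sum of any $2J+1$ consecutive terms $S_k(Q)$ has a positive lower bound, uniformly in $Q$.

Suppose not. Then there are $n_J$ and $Q_J$ with $\sum_{|k-n_J|\le J}S_k(Q_J)\to0$ as $J\to\infty$. Put

$$
\Phi_J(\xi)=2^{n_J}\bigl(x(2^{-n_J}\xi)-x(z)\bigr).
$$

These maps are uniformly bi-Lipschitz on sets that exhaust the infinite cone made of $\mu$ quadrants, where $\mu$ is the valence of $z$. By (H2), away from the apex they are $C^1$ and biquadratic on a locally finite partition that does not depend on $J$.

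The integrals in (4.2) are scale invariant. A subsequence therefore yields a matrix $Q\ne0$ and a bi-Lipschitz map $\Phi$ on the cone. This map fixes the origin, is $C^1$ and piecewise biquadratic away from the apex, and satisfies

$$
\partial_i\Phi^TQ\,\partial_i^2\Phi=0,\qquad i=1,2.
$$

We show that this forces $\mu=4$.

Let $\rho_j$, $j\in\mathbb Z/\mu$, be the rays separating the quadrants. The two quadrants adjacent to $\rho_j$ form a half-plane bounded by $\rho_{j-1}$ and $\rho_{j+1}$. Consider a line in this half-plane parallel to its boundary, and let primes denote derivatives along it. On this line, $\Phi$ is $C^1$ and piecewise quadratic, with $\Phi'\ne0$ and $\Phi'^TQ\Phi''=0$.

*Case 1: $Q$ is invertible.* Differentiation gives $\Phi''^TQ\Phi''=0$ on each piece. If $\Phi''\neq0$, its $Q$-orthogonal complement is one-dimensional and contains both $\Phi''$ and $\Phi'$. In either case $\Phi'$ has constant direction on the piece, and hence on the whole line.

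Let the line tend to the boundary of the half-plane. Since $D\Phi$ is continuous away from the apex, each $\rho_j$ is mapped onto a half-line from the origin. Its direction $\tau_j$ satisfies $\tau_{j+1}=-\tau_{j-1}$. Thus $\tau_{j+4}=\tau_j$, and injectivity implies that $\mu$ divides $4$. Since $\tau_{j+2}\ne\tau_j$, we obtain $\mu=4$.

*Case 2: $Q=\pm bb^T$.* The function $g=b\cdot\Phi$ satisfies $g'g''=0$, so $g'$ is constant along each such line. Hence $g$ is bilinear on each quadrant. Being Lipschitz, it is linear there.

Let $\alpha_j$ be its slope along $\rho_j$. Then $\alpha_{j+1}=-\alpha_{j-1}$, and $(\alpha_j,\alpha_{j+1})\neq(0,0)$ because $D\Phi$ is invertible. It follows that $4$ divides $\mu$, and that the zero set of $g$ consists of $\mu/2$ rays from the apex. The map $\Phi$ takes their union continuously and injectively into a line. This is impossible for three or more rays, so $\mu=4$.

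Both cases contradict $z\in Z$. ∎

**Proposition 4.2 (Best approximation).** *Under (R), there are $c,C>0$ such that*

$$
\inf_{v\in V_h}|u-v|_{2,h}\ge h\bigl(c\,\kappa(u)L^{1/2}-C\|f\|\bigr). \tag{4.3}
$$

*Proof.* Choose $z$ so that $Q=D^2u(z)$ has norm $\kappa(u)$. Let $v\in V_h$, and let $K$ be a face in the region of integration in (4.2). On $K$ we have $x_h=x$. Let $Q_K$ be the mean of $D^2u$ over $x(K)$, and put

$$
g(y)=\tfrac12y^TQ_Ky-v(y)-p(y),
$$

where the affine function $p$ makes the mean of $\nabla g$ over $x(K)$ zero.

The Poincaré inequality and (2.1) give

$$
\|D^2(g\circ x)\|_K\lesssim\|D^2g\|_{x(K)}\lesssim\|D^2(u-v)\|_{x(K)}+h\|D^3u\|_{x(K)}.
$$

The polynomial $g\circ x$ has degree at most four in each variable, while $v\circ x$ and $p\circ x$ are biquadratic. An inverse estimate and (4.1) therefore yield

$$
h\sum_i\|\partial_ix^TQ_K\partial_i^2x\|_K\lesssim\|D^2(u-v)\|_{x(K)}+h\|D^3u\|_{x(K)}.
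$$

On $x(K)$ we have $|Q_K-Q|\lesssim\varrho^{1/2}\|f\|$. By (2.1), replacing $Q_K$ by $Q$ changes the function on the left by $O(\varrho^{-1/2}\|f\|)$, which is square integrable on $\Omega$. Square, sum over $K$, and apply Lemma 4.1. ∎

### 4.2. Exact rates

Fix $\delta\le1/4$ such that the discs $B(z,2\delta)$ are disjoint and contained in $\Omega$. Let $\theta$ be smooth, equal to $1$ on $[0,1/2]$ and to $0$ on $[1,\infty)$. For $0<s\le\delta$, define

$$
T_su(y)=\sum_{z\in Z}\theta\Bigl(\frac{|y-z|}{s}\Bigr)\,\tfrac12(y-z)^TD^2u(z)(y-z).
$$

Then $T_su\in C_c^\infty(\Omega)$ and $|D^kT_su|\lesssim s^{2-k}\|f\|$. Its derivatives of order three and higher are supported in

$$
A_s=\{y:\ s/2\le\varrho(y)\le s\}.
$$

The Hessian of $u-T_su$ is $O(\varrho^{1/2}\|f\|)$ where $\varrho\le s/2$, and $O(\|f\|)$ where $\varrho\le\delta$. Since also $\|T_su\|_3\lesssim\|f\|$, we have

$$
[u-T_su]_h\lesssim\bigl(\log(1/s)\bigr)^{1/2}\|f\|. \tag{4.4}
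$$

**Theorem 4.3 (Exact rates).** *Assume (H1)–(H3) and (R). Then $|e|_{2,h}=O(h)$ if and only if $\kappa(u)=0$. If $\kappa(u)>0$, then for all sufficiently small $h$,*

$$
|e|_{2,h}\asymp hL^{1/2},\qquad\|\nabla e\|\asymp h^2L^{3/2},\qquad\|e\|\asymp\|e\|_{A_\delta}\asymp h^2L,
$$

*with constants that may depend on $u$.*

*Proof.* The upper bounds are Theorem 3.4. Proposition 4.2 gives the lower bound in the energy norm, and with it the first assertion. It remains to treat the weaker norms when $\kappa(u)>0$. In this proof, constants may depend on $u$ but not on $h$ or $s$.

The function $w=E_{4h}u-u_h$ belongs to $W_h$, and $|e-w|_{2,h}\lesssim h$ by (2.3) and (3.9). The form $a_h$ is positive semidefinite on $X_h$. Thus (2.6) gives

$$
a_h(e,e)^{1/2}\ge c|e|_{2,h}-Ch.
$$

For small $h$, it follows that

$$
a_h(e,e)\ge c_1h^2L. \tag{4.5}
$$

Put $w_s=u-T_su$. Since $a_h(e,I_hw_s)=0$,

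$$
a_h(e,T_su)=a_h(e,e)+a_h(e,u_h)-a_h(e,w_s-I_hw_s).
$$

By (3.2) and (3.9),

$$
|a_h(e,u_h)|\lesssim h\|D_h^2u_h\|_\omega\lesssim h\bigl(h+|e|_{2,h}\bigr)\lesssim h^2L^{1/2}.
$$

By (3.3) and (4.4),

$$
|a_h(e,w_s-I_hw_s)|\lesssim h^2\bigl(L\log(1/s)\bigr)^{1/2}.
$$

If $s\ge h^\varepsilon$, the last bound is at most $\varepsilon^{1/2}h^2L$. We can therefore fix $\varepsilon\in(0,1/2]$ such that, for small $h$,

$$
a_h(e,T_su)\ge\tfrac12c_1h^2L\qquad\text{whenever }h^\varepsilon\le s\le\delta. \tag{4.6}
$$

For these $s$ and small $h$, the sets $A_s$ and $\omega$ are disjoint, so $Ee=e$ on $A_s$. By (2.3),

$$
|a_h(e-Ee,T_su)|\lesssim h|e|_{2,h}\lesssim h^2L^{1/2}.
$$

Integration by parts gives

$$
a_h(Ee,T_su)=-(\nabla e,\nabla\Delta T_su)_{A_s}=(e,\Delta^2T_su)_{A_s}.
$$

Moreover, $\|\nabla\Delta T_su\|\lesssim1$ and $\|\Delta^2T_su\|\lesssim s^{-1}$. Hence (4.6) implies

$$
\|\nabla e\|_{A_s}\gtrsim h^2L,\qquad\|e\|_{A_s}\gtrsim s\,h^2L.
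$$

Taking $s=\delta$ proves the $L^2$ bounds. The sets $A_s$ with $s=2^{-k}\delta\ge h^\varepsilon$ have disjoint interiors, and their number is at least a fixed multiple of $L$. Summing over them gives $\|\nabla e\|^2\gtrsim h^4L^3$. ∎

These factors are hard to detect in experiments. Between $h=2^{-5}$ and $h=2^{-6}$, the factor $L^{1/2}$ lowers the apparent order by only about $0.13$.

### 4.3. Restoring the optimal order

The loss comes from three numbers at each extraordinary vertex, namely the entries of $D^2u(z)$. As in the singular function method [7], we can add the corresponding functions to the space:

$$
V_h^+=V_h+\operatorname{span}\bigl\{\theta(|y-z|/\delta)(y-z)^\beta:\ z\in Z,\ |\beta|=2\bigr\}.
$$

**Theorem 4.4.** *Assume (H1)–(H3) and (R), and let $h$ be so small that $\omega_z\subset B(z,\delta/2)$ for all $z$. Then (3.1), posed on $V_h^+$, has a unique solution $u_h^+$, and*

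$$
|u-u_h^+|_{2,h}\lesssim h\|f\|,\qquad\|u-u_h^+\|\lesssim h^2\|f\|.
$$

*Proof.* We have $V_h^+\subset W_h$, so Theorem 2.5 applies. The proofs of (3.8) and (3.11) then hold with $V_h^+$ in place of $V_h$.

Let $\psi\in H_0^2(\Omega)$ solve $\Delta^2\psi=g\in L^2(\Omega)$, and put

$$
\psi_h=T_\delta\psi+I_h(\psi-T_\delta\psi)\in V_h^+\cap H_0^2(\Omega).
$$

By (3.3) and (4.4), $|\psi-\psi_h|_{2,h}\lesssim h\|g\|$. By (3.9), $\|D^2\psi\|_\omega\lesssim h\|g\|$. Insert these bounds in (3.8), with $\psi=u$, and then in (3.11). ∎

## 5. Conclusions and Outlook

Almost-$C^1$ splines give a stable and convergent method for the clamped plate without penalty terms. The reason is local. On a vertex patch, a piecewise harmonic spline is smooth by unique continuation, so the Laplacian energy controls the defect in the Miranda–Talenti identity. Continuity of the gradient at the extraordinary vertices plays no role, and the mixed smoothness splines converge at the same rates.

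The rates (1.4) cannot be improved by another refinement rule satisfying (H1) and (H2). They can be improved by adding three functions per extraordinary vertex.

The analysis is planar and assumes the shape regularity condition (H1). The exact rates are proved only under (R). Surfaces, Kirchhoff–Love shells and hexahedral meshes remain to be treated.

## Appendix A. A Refinement Rule Satisfying the Geometric Hypotheses

We give a rule of the averaging and refinement type used in [12, 13, 16], for which (H1) can be checked on the initial mesh. Assume that the extraordinary vertices are interior, and let $x_h\in(\mathcal B_h^*)^2$.

On an extraordinary face $K$, let $c_{jk}$, $0\le j,k\le2$, be the Bézier points of $x_h$, with $c_{00}$ at the extraordinary vertex. The Bézier coefficients of $\partial_1x_h$ and $\partial_2x_h$ are

$$
a_{jk}=\frac2h(c_{j+1,k}-c_{jk}),\qquad b_{jk}=\frac2h(c_{j,k+1}-c_{jk}).
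$$

Set $x_{h/2}=x_h$ on the regular faces. On $K$, insert a knot at the midpoint in each direction. This gives control points $\tilde c_{jk}$, $0\le j,k\le3$. Then replace the single point $\tilde c_{11}$ by $(c_{00}+c_{11})/2$.

**Proposition A.1.** *Let $x_{h_0}\in(\mathcal B_{h_0}^*)^2$ be a bi-Lipschitz map of $M$ onto $\overline\Omega$. Suppose that on each extraordinary face all the determinants $\det(a_{jk},b_{ln})$ are nonzero and have the same sign. Then the rule produces maps $x_h\in(\mathcal B_h^*)^2$ satisfying (H1), and (H2) with $m=1$.*

*Proof.* Hypothesis (H2) holds by definition.

We first check that $x_{h/2}\in(\mathcal B^*_{h/2})^2$. The mean of the new points $\tilde c_{11}$ around $z$ is $c_{00}$. Their mean over the two faces at a spoke is $(c_{00}+c_{10})/2=\tilde c_{10}$. These are the averaging relations at $z$ and at the new spokes.

Along an old spoke, the jump of the transversal derivative has B-spline coefficients proportional to $\tilde c_{j1}+\tilde c_{j1}'-2\tilde c_{j0}$, where the prime refers to the neighboring face. This expression vanishes for $j=1$ by the relation just proved. It vanishes for $j=2,3$ by the averaging relations for $x_h$. Hence $x_{h/2}$ is $C^1$ across the outer half of the old spoke. The modification vanishes with its gradient on the other two edges of $K$. The remaining averaging relations follow from $C^1$ continuity.

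Knot insertion replaces the coefficients of $\partial_1x_h$ by convex combinations. Changing $\tilde c_{11}$ affects only two of them, which become

$$
\frac4h(\tilde c_{11}-\tilde c_{01})=a_{01},\qquad\frac2h(\tilde c_{21}-\tilde c_{11})=\tfrac12a_{00}+\tfrac14a_{10}+\tfrac14a_{11}.
$$

The same holds for $\partial_2x_h$. By induction, on an initial extraordinary face, $\partial_1x_h$ and $\partial_2x_h$ stay in the convex hulls of the initial $a_{jk}$ and $b_{jk}$, respectively.

The determinant is bounded away from zero on the product of these hulls. For points $\xi,\eta$ of the face,

$$
x_h(\xi)-x_h(\eta)=(\xi_1-\eta_1)a+(\xi_2-\eta_2)b,
$$

with $a$ and $b$ in the respective hulls. So $x_h$ is uniformly bi-Lipschitz on the face. Its values on the boundary of the face never change, and therefore neither does its image.

Thus $x_h$ is a homeomorphism onto $\overline\Omega$ whose Jacobian and inverse Jacobian are uniformly bounded. The intrinsic and Euclidean metrics of a Lipschitz domain are equivalent, which gives (H1). ∎

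The determinant condition is open, and it can be met for every valence $\mu\ge3$. Put $\phi=2\pi/\mu$ and $t_i=(\cos i\phi,\sin i\phi)$. In the $i$th sector, take the face control points

$$
h_0\bigl((r-\tfrac12)t_i+(s-\tfrac12)t_{i+1}\bigr),\qquad r,s\in\{1,2\}.
$$

Each $a_{jk}$ is then a positive multiple of $t_i$ or $t_i-t_{i+2}$. Each $b_{jk}$ is a positive multiple of $t_{i+1}$ or $t_{i+1}-t_{i-1}$. The four resulting determinants are $\sin\phi$, $2\sin\phi$, $2\sin\phi$ and $4\sin^3\phi$, all positive.
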